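\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title[A counting proof of the canonical dimension estimate]{A counting proof of the canonical dimension estimate for semisimple $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
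Ardakov and Johansson, building on work of Ardakov--Wadsley and Schmidt, showed that a positive canonical dimension of an admissible Banach or locally analytic representation of a semisimple $p$-adic Lie group is bounded below by half the dimension of a minimal non-zero coadjoint orbit. We deduce this from the pigeonhole principle, applied to the endomorphism rings of certain finite modules. The proof uses no $\mathcal{D}$-modules and is valid for every prime $p$.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the two main theorems of \cite{AJ}, and removes their hypothesis on the prime $p$. Let $K$ be a finite extension of $\Qp$, let $G$ be a compact $p$-adic analytic group and let $KG=K\otimes_{\Zp}\Zp[[G]]$ be its Iwasawa algebra. Finitely generated $KG$-modules are the duals of admissible Banach space representations of $G$. For a module $M$ over a ring $A$ write
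\[
j_A(M)=\inf\{i \mid \Ext^i_A(M,A)\neq 0\}
\]
for its grade. The canonical dimension of a non-zero finitely generated $KG$-module $M$ is the integer $d_{KG}(M)=\dim G-j_{KG}(M)$. It vanishes precisely when $\dim_K M<\infty$.

When the Lie algebra $\LL(G)$ is semisimple there is a gap in the values of this invariant. To state it, take a complex semisimple group whose root system is that of $\LL(G)$ over $\overline{\mathbb{Q}}_p$, and let $2r$ be the least dimension of one of its non-zero coadjoint orbits. Coadjoint orbits have even dimension, so $r$ is an integer.

\begin{thm}\label{thm: main}
Let $p$ be any prime and let $G$ be a compact $p$-adic analytic group with $\LL(G)$ semisimple. Every finitely generated $KG$-module $M$ with $\dim_K M=\infty$ satisfies $d_{KG}(M)\geq r$.
\end{thm}

The second theorem concerns the locally analytic distribution algebra $D(G,K)$ of Schneider and Teitelbaum \cite{ST}. The definition of canonical dimension in this setting is recalled in Section \ref{sec: dist}.

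\begin{thm}\label{thm: main2}
Let $p$ be any prime, let $K/L/\Qp$ be finite extensions and let $G$ be a locally $L$-analytic group with $\LL(G)$ semisimple. Every coadmissible $D(G,K)$-module $M$ with $d_{D(G,K)}(M)\geq 1$ satisfies $d_{D(G,K)}(M)\geq r$.
\end{thm}

The model for these statements is a theorem of Smith \cite{Sm} on complex enveloping algebras. For split $\LL(G)$, and with restrictions on $p$, Theorem \ref{thm: main} is due to Ardakov and Wadsley \cite[Theorem A]{AW} and Theorem \ref{thm: main2} to Schmidt \cite[Theorem 9.9]{Sch2}. Ardakov and Johansson \cite{AJ} obtained both for all semisimple $\LL(G)$ when $p$ is odd and very good. Each of these proofs goes through an estimate for affinoid enveloping algebras, \cite[Theorem 9.10]{AW}. That estimate rests on $p$-adic versions of Beilinson--Bernstein localisation, Quillen's Lemma and Bernstein's Inequality, and on the geometry of the Grothendieck--Springer map in characteristic $p$. As explained in \cite[\S\S 1.2, 1.8]{AW}, neither Smith's argument nor the one using Gabber's theorem carries over directly. Lower bounds of a different kind, in characteristic $p$, have been found by Timmins \cite{Ti} and, for $\mathrm{GL}_2$ and its inner forms, by Zhao \cite{Zh}.

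Our proof uses none of this geometry, and makes no distinction between split and non-split groups. In outline it runs as follows. Let $M$ be coadmissible of canonical dimension $\delta$, and consider its Banach completions $M_\sigma\to M_\rho$ at two radii $\rho<\sigma$. The image of a lattice of $M_\sigma$ in a lattice of $M_\rho$, taken modulo the $m$-th power of a uniformiser, is a finite module $\Gamma_m$ with $O(m^\delta)$ generators over the integers of $K$. Its endomorphism ring therefore has length $O(m^{2\delta+1})$. On the other hand, let $e$ be a highest root vector. A commutator calculation shows that this ring has length at least a constant times $k^{2r}$, unless $p^{2k}e^k$ kills $\Gamma_m$. If $\delta<r$, it follows that the maps $e^k: M_\sigma\to M_\rho$ tend to zero faster than any geometric progression. Since highest root vectors span the Lie algebra, $M_\rho$ is then finite dimensional.

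Comparing the size of a ring of operators with the square of the size of a module, by means of repeated commutators, is the idea of Joseph's proof of Bernstein's Inequality for the Weyl algebra; see \cite[Chapter 9]{Co}. The Heisenberg subalgebra attached to the highest root, and its relation to the minimal orbit, are also classical; see \cite{Jo}. The point of this note is that these ideas still work modulo powers of $p$. The factorials produced by $k$ commutators cost only $O(k)$ digits of precision, and passing from $\sigma$ to $\rho$ keeps the module small at that precision.

Section \ref{sec: comm} contains three lemmas of pure algebra. In Section \ref{sec: dist} we list the foundational facts about distribution algebras that we take from \cite{ST} and \cite{Sch1}, and prove Theorem \ref{thm: main2}. Theorem \ref{thm: main} is deduced in Section \ref{sec: iwasawa}.

\section{Commutators and Grades}\label{sec: comm}

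Throughout, $\OO$ is the ring of integers of $K$, $\pi$ is a uniformiser, $\F$ is the finite residue field, and $|p|=p^{-1}$. The dimension $\dim$ of a module over a commutative $\F$-algebra is its Krull dimension.

Let $e$ be an element of a Lie algebra, or of an associative ring. An \emph{$s$-frame} for $e$ is a family of elements $z_1,\dots,z_s,w_1,\dots,w_s$ such that
\[
[w_i,e]=0,\qquad [w_i,z_i]=e,\qquad [w_i,z_j]=0\quad\text{for } i<j.
\]
If $a,a'$ are scalars, then the $az_i$ and $a'w_i$ form an $s$-frame for $aa'e$.

\begin{lem}\label{lem: frames}
Let $\mf g$ be a non-zero semisimple Lie algebra over an algebraically closed field $F$ of characteristic zero, and let $2r$ be the least dimension of a non-zero coadjoint orbit. Then $\mf g$ is spanned by elements that have a $(2r-1)$-frame in $\mf g$.
\end{lem}

\begin{proof}
The span of these elements is stable under the adjoint group, so it is an ideal. It is therefore enough to find a non-zero such element in each simple factor. Let $\theta$ be the highest root of a simple factor, $e$ a root vector for $\theta$ and $h$ the coroot. Every root $\alpha\neq\pm\theta$ has $\alpha(h)\in\{0,\pm1\}$ by \cite[VI.1.8, Proposition 25]{Bo}. So $\mf g$ is the sum of the eigenspaces $\mf g(i)$ of $\ad h$ for $-2\leq i\leq 2$, and $\mf g(\pm2)$ are the root spaces of $\pm\theta$.

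Put $z_1=h$ and $w_1=-e/2$. Let $\alpha_2,\dots,\alpha_s$ be the roots occurring in $\mf g(1)$, with root vectors $z_2,\dots,z_s$. For $i\geq2$, reflection in $\theta$ shows that $\theta-\alpha_i$ is a root; let $w_i\in\mf g(1)$ be the root vector for it with $[w_i,z_i]=e$. For distinct $i,j\geq2$ the bracket $[w_i,z_j]$ lies in $\mf g(2)=Fe$ and has weight different from $\theta$, so it is zero. Also $[e,\mf g(1)]=0$. Hence we have an $s$-frame for $e$.

The orbit of $e$ has tangent space $[\mf g,e]\subseteq Fh\oplus\mf g(1)\oplus Fe$. The Killing form identifies adjoint with coadjoint orbits, so $2r\leq s+1$. Now keep only the first $2r-1$ pairs $z_i,w_i$.
\end{proof}

The next lemma says that a finite ring containing a frame for $e$ is large, unless a small power of $e$ nearly vanishes.

\begin{lem}\label{lem: count}
Let $A$ be a $\Zp$-algebra of finite cardinality, let $e\in A$ have an $s$-frame in $A$, and let $k\geq1$. If $p^{2k}e^k\neq0$, then
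\[
\log_p \#A\;\geq\; k\binom{k+s}{s}.
\]
\end{lem}

\begin{proof}
For each of the $\binom{k+s}{s}$ multi-indices $\alpha\in\N^s$ with $|\alpha|\leq k$, put
\[
u_\alpha=z_1^{\alpha_1}\cdots z_s^{\alpha_s}e^{k-|\alpha|}.
\]
The derivation $\partial_i=[w_i,-]$ sends $z_i$ to $e$ and kills $e,z_{i+1},\dots,z_s$. By the Leibniz rule, $\partial_i^a(z_i^a)=a!\,e^a$ and $\partial_i^b(z_i^a)=0$ for $b>a$. Write $\partial^\beta=\partial_s^{\beta_s}\cdots\partial_1^{\beta_1}$, so that $\partial_1$ is applied first. Removing $z_1,z_2,\dots$ in turn, we find
\[
\partial^\beta(u_\beta)=\beta!\,e^k,\qquad \partial^\beta(u_\alpha)=0\quad\text{if $\alpha<\beta$ lexicographically.}
\]
We claim that the sums $\sum c_\alpha u_\alpha$ with integer coefficients $0\leq c_\alpha<p^k$ are distinct. If not, there is a non-trivial relation $\sum c_\alpha u_\alpha=0$ with integers $-p^k<c_\alpha<p^k$. Let $\beta$ be lexicographically largest with $c_\beta\neq0$. Applying $\partial^\beta$ gives $c_\beta\,\beta!\,e^k=0$. Both $c_\beta$ and $\beta!$ have $p$-adic valuation at most $k$, so $p^{2k}e^k=0$, contrary to assumption.
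\end{proof}

We shall also need to compute grades by reduction modulo $\pi$. The following is a special case of standard results on filtered rings (compare \cite{Bj}), and we include the argument for completeness.

\begin{lem}\label{lem: grade}
Let $R$ be a Noetherian $\pi$-torsion-free $\OO$-algebra with $\pi$ in its Jacobson radical. Suppose that $\bar R=R/\pi R$ is a finitely generated commutative Gorenstein $\F$-algebra of pure dimension $d$. Then every non-zero finitely generated $\pi$-torsion-free $R$-module $N$ satisfies
\[
\dim N/\pi N=d-j_{R[1/p]}(N[1/p]).
\]
\end{lem}

\begin{proof}
Put $c=d-\dim N/\pi N$, $E^i=\Ext^i_R(N,R)$ and $T^i=\Ext^i_{\bar R}(N/\pi N,\bar R)$. Since $\bar R$ is Gorenstein, $T^i=0$ for $i<c$, while $\dim T^c=d-c>\dim T^{c+1}$; see \cite[Corollary 3.5.11]{BH}. As $\pi$ is regular on $R$ and $N$ we have $T^i=\Ext^i_R(N,\bar R)$, so there are exact sequences
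\[
0\to E^i/\pi E^i\to T^i\to E^{i+1}[\pi]\to0,
\]
where $[\pi]$ denotes the kernel of $\pi$. Thus $E^i=0$ for $i<c$ by Nakayama's Lemma, and $E^c$ is $\pi$-torsion-free. It remains to see that $E^c\neq0$. Otherwise $T^c\cong E^{c+1}[\pi]$. This embeds in $E^{c+1}/\pi^aE^{c+1}$ as soon as $\pi^a$ kills the $\pi$-power torsion of $E^{c+1}$. That module has a finite filtration by quotients of $E^{c+1}/\pi E^{c+1}\subseteq T^{c+1}$, so $\dim T^c\leq\dim T^{c+1}$, a contradiction.
\end{proof}

\section{Canonical dimensions for distribution algebras}\label{sec: dist}

Let $G$ be a locally $L$-analytic group of dimension $d$, and let $G_0$ be the underlying $\Qp$-analytic group, of dimension $n=[L:\Qp]d$. One calls $G$ \emph{$L$-uniform} if $G_0$ is a uniform pro-$p$ group in the sense of \cite{DDMS} whose $\Zp$-Lie algebra is an $\OO_L$-submodule of $\LL(G)$. Every $G$ has an open $L$-uniform subgroup $H$ \cite[Corollary 4.4]{Sch1}. The canonical dimension of a non-zero coadmissible module is defined by restriction to any such $H$ (see \cite[\S 8]{ST} and \cite[\S 4]{AJ}):
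\[
d_{D(G,K)}(M)=d-j_{D(H,K)}(M).
\]
We may therefore assume in this section that $G$ is $L$-uniform.

Put $D=D(G,K)$ and $\mf g=K\otimes_L\LL(G)$. Let $\mf k$ be the kernel of $K\otimes_{\Qp}\LL(G)\to\mf g$; it is an ideal of dimension $n-d$. Fix a minimal set of topological generators $g_1,\dots,g_n$ of $G$, and write $b_i=g_i-1$ and $b^\alpha=b_1^{\alpha_1}\cdots b_n^{\alpha_n}$. By a \emph{radius} we mean a number $\rho\in p^{\mathbb Q}$ with $p^{-1}<\rho<1$. We use the following facts, none of which involves semisimplicity.

\begin{itemize}
\item[(D1)] \cite[\S 4, Theorem 4.5]{ST}. For each radius $\rho$, the algebra $D(G_0,K)$ has a Noetherian Banach algebra completion $D_\rho(G_0,K)$. It consists of the series $\sum c_\alpha b^\alpha$ with $|c_\alpha|\rho^{|\alpha|}\to0$, and has norm $\max|c_\alpha|\rho^{|\alpha|}$. Its graded ring is the commutative polynomial ring over $\gr K$ on the symbols of the $b_i$. The Lie algebra $\LL(G_0)$ embeds in $D(G_0,K)$, with basis $\log g_i=\log(1+b_i)$. (When $p=2$, our $\rho$ is the square of the parameter used in \cite{ST}.)

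\item[(D2)] \cite[Theorem 5.1]{ST}, \cite[Lemma 5.1]{Sch1}. The algebra $D$ is Fr\'echet--Stein, with Banach completions
\[
D_\rho=D_\rho(G_0,K)/D_\rho(G_0,K)\mf k.
\]
(This left ideal is two-sided, because it is closed and $G$ normalises $\mf k$.) In particular $\mf g$ maps compatibly to all the $D_\rho$.

\item[(D3)] \cite[\S 3, Lemma 8.4]{ST}. If $M$ is a coadmissible $D$-module, then $M_\rho=D_\rho\otimes_DM$ is finitely generated over $D_\rho$ and $M=\varprojlim M_\rho$. Each $\Ext^i_D(M,D)$ is a coadmissible right module, and $\Ext^i_D(M,D)\otimes_DD_\rho\cong\Ext^i_{D_\rho}(M_\rho,D_\rho)$. Consequently $j_{D_\rho}(M_\rho)=j_D(M)$ for all $\rho$ close enough to $1$.
\end{itemize}

A finite extension of $K$ preserves coadmissibility and commutes with the groups $\Ext^i_{D_\rho}(M_\rho,D_\rho)$. So we may enlarge $K$ without changing the canonical dimension.

Suppose that $\rho\in|K^\times|$. Let $B_\rho$ be the unit ball of $D_\rho(G_0,K)$ and let $R_\rho$ be its image in $D_\rho$. Choose $\lambda,\mu\in K$ with $|\lambda|=\rho$ and $|\mu|=\max_{m\geq1}\rho^m/|m|$, and define elements of norm one by
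\[
x_{i,\rho}=\lambda^{-1}b_i,\qquad \ell_{i,\rho}=\mu^{-1}\log(1+b_i).
\]
Note that $|\mu|\to\infty$ as $\rho\to1$. By (D1),
\begin{equation}\label{eq: red}
B_\rho/\pi B_\rho=\F[X_1,\dots,X_n],\qquad x_{i,\rho}\mapsto X_i,\qquad \ell_{i,\rho}\mapsto P(X_i),
\end{equation}
where $P$ is a non-zero polynomial without constant term, depending on $\rho$. By a \emph{lattice} in $M_\rho$ we mean a finitely generated $R_\rho$-submodule that spans $M_\rho$ over $K$.

\begin{lem}\label{lem: lattice}
If $\rho\in|K^\times|$ and $N$ is a lattice in $M_\rho\neq0$, then $N/\pi N$ is a finitely generated $\F[X_1,\dots,X_n]$-module of dimension $d-j_{D_\rho}(M_\rho)$.
\end{lem}

\begin{proof}
The ring $B=B_\rho$ is $\pi$-adically complete, hence Noetherian by \eqref{eq: red}. By Lemma \ref{lem: grade} it suffices to show that $R_\rho/\pi R_\rho$ is the quotient of $\F[X_1,\dots,X_n]$ by a regular sequence of length $n-d$. For $L=\Qp$ there is nothing to prove. In general this is a form of Schmidt's computation of $\gr D_\rho$ in \cite{Sch1}, and can be seen as follows.

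Let $t_1,\dots,t_{n-d}$ be an $\OO$-basis of $\mf k\cap B$ and put $I=\sum Bt_i$. The $\ell_{i,\rho}$ are orthonormal by \eqref{eq: red}, so the reductions $\bar t_i$ are linearly independent linear forms in $P(X_1),\dots,P(X_n)$. They form a regular sequence, because $\F[X_1,\dots,X_n]$ is free over the polynomial ring $\F[P(X_1),\dots,P(X_n)]$. If $\sum a_it_i\in\pi B$ with $a_i\in B$, then $(\bar a_i)$ is a combination of Koszul relations, and so $\sum a_it_i\in\pi I+\sum B[t_i,t_j]$. But $[t_i,t_j]\in\mf k\cap\pi B\subseteq\pi I$. Thus $I\cap\pi B=\pi I$, so $B/I$ is $\pi$-torsion-free, and $R_\rho=B/I$ by (D2).
\end{proof}

The following proposition completes the proof of Theorem \ref{thm: main2}.

\begin{prop}\label{prop: main}
Let $G$ be $L$-uniform with $\LL(G)$ semisimple, and let $M$ be a non-zero coadmissible $D$-module of canonical dimension $\delta<r$. Then $\delta=0$.
\end{prop}

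\begin{proof}
By Lemma \ref{lem: frames} we may enlarge $K$ so that $\mf g$ has a basis $y_1,\dots,y_d$ in which each $y_i$ has a $(2r-1)$-frame in $\mf g$. After multiplying the $y_i$ by a power of $p$, the module $\mf h=\bigoplus\OO y_i$ is closed under the bracket. Choose radii $\rho<\sigma$, and enlarge $K$ again (extending scalars in $\mf h$) so that $\rho,\sigma\in|K^\times|$. By (D3), and because $|\mu|\to\infty$, we can take $\rho$ so close to $1$ that
\[
j_{D_\rho}(M_\rho)=j_{D_\sigma}(M_\sigma)=d-\delta
\]
and the image $\ell_i\in\mf g$ of each $\ell_{i,\rho}$ lies in $\mf h$. Write $x_i$ for the image of $x_{i,\sigma}$ in $R_\sigma$. The map $D_\sigma\to D_\rho$ sends $R_\sigma$ into $R_\rho$. Since $\rho<\sigma$, it sends each $x_i$ into $\pi R_\rho$.

Let $f:M_\sigma\to M_\rho=D_\rho\otimes_{D_\sigma}M_\sigma$ be the natural map. Take a finite generating set $V$ of $M_\sigma$ and form the lattices
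\[
N=\sum_{v\in V}R_\sigma v\subseteq M_\sigma,\qquad W=\sum_{v\in V}R_\rho f(v)\subseteq M_\rho.
\]
Then $f(N)\subseteq W$, and $\dim N/\pi N=\dim W/\pi W=\delta$ by Lemma \ref{lem: lattice}. For $m\geq1$ let $\Gamma_m$ be the image of $N$ in $W/\pi^mW$. It is an $R_\sigma$-module.

\medskip
\emph{Step 1: $\Gamma_m$ is finite, and $\log_p\#\End_\OO(\Gamma_m)=O(m^{2\delta+1})$.}

The elements $x^\alpha v$, with $\alpha\in\N^n$ and $v\in V$, span $N/\pi N$ over $\F$. Select a basis from among them. As $\dim N/\pi N=\delta$, the theory of the Hilbert polynomial shows that only $O(m^\delta)$ of the selected elements have $|\alpha|<m$. The selected elements span $N/\pi^mN$ over $\OO$, by induction on $m$, so their images span $\Gamma_m$. Those with $|\alpha|\geq m$ have image zero, because $f(x^\alpha v)\in\pi^{|\alpha|}W$. Hence $\Gamma_m$ is generated over $\OO/\pi^m$ by $\gamma=O(m^\delta)$ elements. An endomorphism is determined by the images of these generators, so there are at most $(\#\F)^{m\gamma^2}$ endomorphisms.

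\medskip
\emph{Step 2: for every integer $a\geq1$ and every $i$, we have $f(y_i^kN)\subseteq\pi^{ak}W$ for all large $k$.}

Fix $c\geq0$ such that multiplication by $\pi^c$ takes all the $y_i$, and all members of their chosen frames, into $R_\sigma$. Then $e=\pi^{2c}y_i$ has a $(2r-1)$-frame in $R_\sigma$, and so its image in $A=\End_\OO(\Gamma_{ak})$ has one in $A$. Keep $a$ fixed and let $k$ grow. Since $\delta\leq r-1$, Step 1 gives
\[
\log_p\#A=O(k^{2r-1}),\qquad\text{whereas}\qquad k\binom{k+2r-1}{2r-1}\geq\frac{k^{2r}}{(2r-1)!}.
\]
By Lemma \ref{lem: count}, $p^{2k}e^k$ kills $\Gamma_{ak}$ for all large $k$. In other words, $(p^2\pi^{2c})^kf(y_i^kN)\subseteq\pi^{ak}W$. The scalar $p^2\pi^{2c}$ does not depend on $a$, and $a$ is arbitrary, so the claim follows.

\medskip
\emph{Step 3: $W/\pi W$ is finite.}

Consider a monomial $y^\alpha=y_1^{\alpha_1}\cdots y_d^{\alpha_d}$, and let $k=\alpha_i$ be its largest exponent. Apart from $y_i^k$ it has at most $dk$ factors, each lying in $\pi^{-c}R_\sigma$. Therefore
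\[
f(y^\alpha N)\subseteq\pi^{-cdk}R_\rho\, f(y_i^kN).
\]
Step 2 with $a=cd+1$ now shows that $f(y^\alpha N)\subseteq\pi W$ for all but finitely many $\alpha$.

Fix $v\in V$. The $\OO$-module $M_\rho/\pi W$ is torsion, and almost all the $y^\alpha f(v)$ vanish in it, so they span a finite submodule. By the Poincar\'e--Birkhoff--Witt theorem for $\mf h$, every power of $\ell_i\in\mf h$ is an $\OO$-linear combination of the $y^\alpha$. Hence the sequence $(\ell_i^mf(v))_{m\geq0}$ takes only finitely many values in $W/\pi W$. By \eqref{eq: red}, the class of $f(v)$ is then killed by a non-zero polynomial $P(X_i)^m-P(X_i)^{m'}$ in the single variable $X_i$. This holds for each $i=1,\dots,n$, so this class generates a finite $\F[X_1,\dots,X_n]$-module. As the finitely many $f(v)$ generate $W$, the module $W/\pi W$ is finite, and $\delta=\dim W/\pi W=0$.
\end{proof}

\begin{rem}
Step 1 needs the module to be defined at two different radii, which is automatic for coadmissible modules. The argument does not reprove \cite[Theorem 9.10]{AW}, which concerns arbitrary finitely generated modules over a single affinoid enveloping algebra.
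\end{rem}

\section{Canonical dimensions for Iwasawa algebras}\label{sec: iwasawa}

It was noted in \cite[\S 1]{AJ} that the estimate passes from distribution algebras to Iwasawa algebras by faithful flatness. Here are the details.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Restriction to an open normal subgroup changes neither the Lie algebra nor, by \cite[Lemma 5.4]{AB}, the canonical dimension. So we may assume that $G$ is uniform. A finitely generated $KG$-module of canonical dimension zero is finite dimensional over $K$ \cite[Lemma 10.13]{AW}; this is a general fact, which needs no hypothesis on $\LL(G)$. Thus $d_{KG}(M)\geq1$.

The algebra $D=D(G,K)$ is faithfully flat over $KG$ by \cite[Theorem 5.2]{ST}, and the anti-automorphism $g\mapsto g^{-1}$ shows that this holds on both sides. Since $KG$ is Noetherian, $M'=D\otimes_{KG}M$ is finitely presented, and hence coadmissible \cite[Corollary 3.4]{ST}. Resolving $M$ by finitely generated free modules gives
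\[
\Ext^i_D(M',D)\cong\Ext^i_{KG}(M,KG)\otimes_{KG}D\qquad\text{for all } i.
\]
By faithfulness, $d_D(M')=d_{KG}(M)\geq1$. Theorem \ref{thm: main2} with $L=\Qp$ now gives $d_{KG}(M)\geq r$.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[AB]{AB} K. Ardakov and K. A. Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1499--1515.

\bibitem[AJ]{AJ} K. Ardakov and C. Johansson, \emph{A canonical dimension estimate for non-split semisimple $p$-adic Lie groups}, Represent. Theory \textbf{20} (2016), 128--138.

\bibitem[AW]{AW} K. Ardakov and S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. (2) \textbf{178} (2013), 453--557.

\bibitem[Bj]{Bj} J.-E. Bj\"ork, \emph{The Auslander condition on Noetherian rings}, Lecture Notes in Math. \textbf{1404}, Springer, 1989, 137--173.

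\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Co]{Co} S. C. Coutinho, \emph{A primer of algebraic $D$-modules}, London Math. Soc. Student Texts \textbf{33}, Cambridge University Press, 1995.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem[Jo]{Jo} A. Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 1--29.

\bibitem[Sch1]{Sch1} T. Schmidt, \emph{Auslander regularity of $p$-adic distribution algebras}, Represent. Theory \textbf{12} (2008), 37--57.

\bibitem[Sch2]{Sch2} T. Schmidt, \emph{On locally analytic Beilinson--Bernstein localization and the canonical dimension}, Math. Z. \textbf{275} (2013), 793--833.

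\bibitem[ST]{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

\bibitem[Sm]{Sm} S. P. Smith, \emph{Krull dimension of factor rings of the enveloping algebra of a semi-simple Lie algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 459--466.

\bibitem[Ti]{Ti} J. Timmins, \emph{The canonical dimension of modules for Iwasawa algebras}, arXiv:2306.09696.

\bibitem[Zh]{Zh} J. Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y. Hu, arXiv:2611.04350.

\end{thebibliography}

\end{document}
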